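# The ball minimizes at every mass in liquid drop models with subcritical or critical kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman, Merlet and Pegon proved that the ball is the unique volume-constrained minimizer of $P-\gamma P_\varepsilon$ when $\gamma<1$, $\varepsilon$ is small, and the kernel satisfies regularity and decay conditions. We prove that in every dimension $n\ge3$ this holds for all $\varepsilon>0$, all $\gamma\le1$, and every nonnegative radial kernel with normalized first moment. The range of $\gamma$ is optimal. The result follows from a sharp inequality between the perimeter and the spherical means of the covariogram. In the plane the all-mass statement is false, but we remove the extra conditions on the kernel there too.

## 1. Introduction

Let $n\ge2$, let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$, and let $P$ denote perimeter. Sets are identified up to null sets. Let $G$ be a measurable kernel with

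$$G(z)=g(|z|)\ge0,\qquad \frac{2\omega_{n-1}}{n\omega_n}\int_{\mathbb R^n}|z|\,G(z)\,dz=1. \tag{G}$$

These are hypotheses (H1)–(H2) of [GMP]. Put $G_\varepsilon(z)=\varepsilon^{-n-1}G(z/\varepsilon)$ and

$$P_\varepsilon(E)=\iint|\mathbf 1_E(x)-\mathbf 1_E(y)|\,G_\varepsilon(x-y)\,dx\,dy,\qquad \mathcal F_{\gamma,\varepsilon}=P-\gamma P_\varepsilon .$$

We minimize $\mathcal F_{\gamma,\varepsilon}$ among sets of finite perimeter with $|E|=|B_1|$. For integrable $G$ this is a rescaled liquid drop model, in which small $\varepsilon$ means large mass.

### Previous results

Pegon [Peg] proved that for $\gamma<1$ minimizers exist for small $\varepsilon$ and converge to a ball. Merlet and Pegon [MP] proved that they are disks when $n=2$, under a regularity condition on $G$. To my knowledge, the best result identifying the large-mass minimizers for general kernels is the following.

> **[GMP, Theorem 1.1].** Let $n\ge2$ and $\gamma\in(0,1)$. Assume (G) and:
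> - (H3) $G\in W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$, $\int|z|^2|\nabla G|<\infty$, and $|g'(r)|\le Cr^{-n-1}$ for $r\ge1$;
> - (H4) $\int_{B_1\setminus B_r}G\le Cr^{-s_0}$ for some $s_0\in(0,1)$;
> - (H5) $\int_{\mathbb R^n\setminus B_r}|z|G\le Cr^{-(n-1+p_0)}$ for some $p_0>0$.
>
> Then the ball is the unique minimizer for $\varepsilon\le\varepsilon_{\rm ball}(n,G,\gamma)$.

For the Yukawa kernel $e^{-\kappa|z|}/|z|$ in $\mathbb R^3$, Bronsard, DeMason and Topaloglu [BDT] recently proved that minimizers exist at every mass if $\kappa^3>2\pi$. They also proved that balls are *local* minimizers at every mass if $\kappa^3\ge2\pi$, and global minimizers at small mass. Existence for general kernels with finite first moment is studied in [CDR].

Minimizers need not be balls. Annuli appear in the plane near $\gamma=1$ [MNS], and nonspherical minimizers exist for certain screened kernels in $\mathbb R^3$ [BMP]. The Coulomb problem in $\mathbb R^3$, whose kernel has infinite first moment, was solved by Chodosh and Gianocca [CG].

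### New results

**Theorem 1.** *Let $n\ge3$ and assume only* (G). *For all $\varepsilon>0$, all $\gamma>0$, and every set $E$ of finite perimeter with $|E|=|B_1|$,*

$$\mathcal F_{\gamma,\varepsilon}(E)-\mathcal F_{\gamma,\varepsilon}(B_1)\ \ge\ (1-\gamma)\big(P(E)-P(B_1)\big), \tag{1.1}$$

*with equality only if $E$ is a ball. Hence, for every $\gamma\in(0,1]$ and every $\varepsilon>0$, the ball is the unique minimizer up to translation. If $\gamma>1$, the ball is not a minimizer for small $\varepsilon$.*

This removes (H3), (H4), (H5) and the smallness of $\varepsilon$. It also covers the critical case $\gamma=1$, where the perimeter cancels to leading order. The constant $1-\gamma$ is the best one independent of $\varepsilon$. For $\gamma<1$, the quantitative isoperimetric inequality [FMP1] bounds the right side of (1.1) below by $c_n(1-\gamma)\min_x|E\triangle B_1(x)|^2$.

Theorem 1 comes from an inequality that involves no kernel. Let $S$ be the unit sphere with its surface measure $d\sigma$, so that $|S|=P(B_1)$. Write $\omega=\omega_{n-1}$. For $t>0$ and $|E|<\infty$ define

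$$D_t(E)=\frac1{2\omega}\int_S|E\triangle(E+t\sigma)|\,d\sigma=\frac1\omega\int_S\big(|E|-|E\cap(E+t\sigma)|\big)\,d\sigma,$$

$$W_t(E)=tP(E)-D_t(E).$$

We have $W_t\ge0$, because $|E\triangle(E+t\sigma)|\le t\int_{\partial^*E}|\sigma\cdot\nu|$ and $\int_S|\sigma\cdot\nu|\,d\sigma=2\omega$.

**Theorem 2.** *Let $n\ge3$, let $E$ have finite perimeter, and suppose $|E|=|B_R|$ with $R>0$. Then for every $t>0$,*

$$W_t(E)\ge W_t(B_R),$$

*with equality only if $E$ is a ball.*

For $n=3$ and $t\le2R$ this reads

$$\frac1{4\pi}\int_S|E\cap(E+t\sigma)|\,d\sigma\ \ge\ |E|-\frac t4P(E)+\frac{\pi t^3}{12}.$$

**Corollary 3.** *Let $n\ge3$ and let $K\ge0$ be radial and locally integrable. Set*

$$\mathcal E(E)=P(E)+\iint_{E\times E}K(x-y)\,dx\,dy,\qquad \gamma_K(R)=\frac{\omega_{n-1}}{n\omega_n}\int_{B_{2R}}|z|K(z)\,dz .$$

*If $\gamma_K(R)\le1$, then $B_R$ is the unique minimizer of $\mathcal E$ at its volume, up to translation. If $K$ has finite first moment, balls minimize at every volume if and only if $\gamma_K(\infty)\le1$.*

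For the Yukawa kernel in $\mathbb R^3$ we have $\gamma_K(\infty)=2\pi/\kappa^3$. So balls are the unique *global* minimizers at every mass exactly when $\kappa^3\ge2\pi$.

By (G), $d\mu(s)=2\omega\, s^ng(s)\,ds$ is a probability measure on $(0,\infty)$.

**Theorem 4.** *Let $n=2$, assume only* (G), *and put*

$$c_\varepsilon=\int_0^{2/\varepsilon}\frac{\arcsin(\varepsilon s/2)}{\varepsilon s/2}\,d\mu(s).$$

*Then* (1.1) *holds with $1-\gamma c_\varepsilon$ in place of $1-\gamma$. Moreover $c_\varepsilon<\pi/2$, and $c_\varepsilon\to1$ as $\varepsilon\to0$. Hence the disk is the unique minimizer for all $\varepsilon$ if $\gamma\le2/\pi$, and for all small $\varepsilon$ if $\gamma<1$. However, for every compactly supported $G$ there are $\gamma<1$ and $\varepsilon>0$ for which the disk is not a minimizer.*

I do not claim that $2/\pi$ is optimal. The uniform regularity theorem for almost-minimizers, which is the main tool of [GMP], is neither used nor extended here.

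### Method and credit

We treat the interaction distance $t$ as a variable. If Theorem 2 failed, Ekeland's principle would produce a pair $(t,E)$ with two properties: $E$ satisfies a one-sided Euler–Lagrange inequality, and $\partial_tW_t(E)<\partial_tW_t(B_R)$. But $\partial_tW_t(E)$ is bounded below by the integral of a convex function of a nonlocal mean curvature. The Euler–Lagrange inequality converts this into the ordinary mean curvature, and a Willmore-type inequality gives a contradiction.

The penalization in $t$ is the usual device from comparison proofs for viscosity solutions. Applying Willmore's inequality to a minimizer to control a profile goes back to Kleiner [Kl]. Boundary representations related to (2.3) below appear in [MNS, BDT]. The inequalities of Lemma 7 are due to Agostiniani and Mazzieri [AM] for smooth domains, and capacitary estimates of this kind were applied to the liquid drop model in [CG]. We prove them for the possibly singular sets that arise here.

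## 2. Preliminaries

Put $q=(n-1)/2$. For a set $E$, write $M=\partial^*E$ and let $\nu$ be the outer normal. Integrals over $M$ are with respect to $\mathcal H^{n-1}$.

### Almost-minimizers of the perimeter

Call a set $E$ of finite perimeter with $0<|E|<\infty$ an *almost-minimizer* if there are $\Lambda,r_0>0$ such that

$$P(E)\le P(F)+\Lambda|E\triangle F|\qquad\text{whenever }E\triangle F\Subset B_{r_0}(x)\text{ for some }x.$$

No uniformity in $\Lambda$ or $r_0$ will be needed. We use the following classical facts.

**(R1)** $E$ has a bounded open representative with $|E\cap B_r(x)|\ge cr^n$ for $x\in\partial E$ and small $r$. The set $M$ is relatively open in $\partial E$, and near each of its points $E$ is the subgraph of a $C^{1,\beta}$ function. The compact set $\Sigma=\partial E\setminus M$ is empty for $n\le7$, and $\mathcal H^{n-2}(\Sigma)=0$ in all dimensions. See [Mag, Theorems 21.8, 21.11, 28.1].

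**(R2)** There is $H\in L^\infty(M)$ with $\int_M\operatorname{div}_MX=\int_MH\,X\cdot\nu$ for all $X\in C^1_c(\mathbb R^n;\mathbb R^n)$. By elliptic regularity [GT, Chapter 9], the graphs in (R1) are $W^{2,p}$ for all $p<\infty$. We write $k=H/(n-1)$, so that $k=1$ on the unit sphere.

**(R3)** Suppose $\varphi$ is smooth near $y\in\partial E$, $\nabla\varphi(y)\neq0$, and $\varphi\le\varphi(y)$ on $E$ near $y$. Then $\operatorname{div}(\nabla\varphi/|\nabla\varphi|)(y)\le\Lambda$.

To check (R3), suppose it fails, and subtract a small multiple of $|x-y|^2$ from $\varphi$. The field $N=\nabla\varphi/|\nabla\varphi|$ still has $\operatorname{div}N>\Lambda$ in a small ball $U$ around $y$. For $c$ slightly below $\varphi(y)$, the set $A=E\cap U\cap\{\varphi>c\}$ has positive volume and $A\Subset U$. For almost every such $c$,

$$\Lambda|A|<\int_A\operatorname{div}N\le P(E;U\cap\{\varphi>c\})-\mathcal H^{n-1}(E\cap U\cap\{\varphi=c\})=P(E)-P(E\setminus A).$$

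This contradicts almost-minimality.

### Two derivatives

The function $D_t(E)$ is continuous in $t$, and

$$|D_t(E)-D_t(F)|\le\frac{|S|}{\omega}|E\triangle F|. \tag{2.1}$$

For the rest of this section, $E$ is bounded and open with $\mathcal H^{n-1}(\partial E)<\infty$. Define

$$h_t^E(x)=\frac1\omega\int_S\big(1-2\cdot\mathbf 1_E(x+t\sigma)\big)d\sigma,\qquad b_t(x)=1+\frac1\omega\int_S\sigma\cdot\nu(x)\,\mathbf 1_E(x+t\sigma)\,d\sigma, \tag{2.2}$$

for $x\in\mathbb R^n$ and $x\in M$ respectively. We usually write $h_t=h_t^E$.

**Lemma 5.** *The function $t\mapsto W_t(E)$ is $C^1$ on $(0,\infty)$, and*

$$W_t(E)=\int_0^t\!\!\int_Mb_r\;dr,\qquad \partial_tW_t(E)=\int_M b_t. \tag{2.3}$$

*If $\Phi_s$ is the flow of $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and $E_s=\Phi_s(E)$, then*

$$\frac d{ds}\Big|_{s=0}D_t(E_s)=\int_Mh_t\,X\cdot\nu,\qquad |E\triangle E_s|\le|s|\int_M|X\cdot\nu|+o(s). \tag{2.4}$$

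*Proof.* For smooth $\psi$, the divergence theorem gives

$$\int_{E_s}\psi-\int_E\psi=\int_0^s\!\!\int_M(\psi\circ\Phi_\tau)\,\det D\Phi_\tau\;X\cdot\nu\;d\tau. \tag{2.5}$$

This is an identity between finite signed measures, so it holds for all bounded Borel $\psi$. Taking $\psi=\mathbf 1_{E_s}-\mathbf 1_E$ gives the bound on $|E\triangle E_s|$. Taking $\psi=\mathbf 1_E$ and $X=\sigma$ on a large ball, and integrating in $\sigma$, gives the first formula in (2.3).

Fix $t$. Distinct spheres of radius $t$ meet in $\mathcal H^{n-1}$-null sets, and $\mathcal H^{n-1}(\partial E)<\infty$. So $\mathcal H^{n-1}(\partial E\cap\partial B_t(x))=0$ for all $x$ outside a countable set $Z$. For $x\notin Z$, the function $\mathbf 1_E$ is continuous at $x+t\sigma$ for almost every $\sigma$. By dominated convergence, $r\mapsto\int_Mb_r$ is continuous at $t$. This completes (2.3).

The operator $\psi\mapsto\int_S\psi(\cdot+t\sigma)\,d\sigma$ is symmetric. Therefore

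$$D_t(E_s)-D_t(E)=\int(\mathbf 1_{E_s}-\mathbf 1_E)\,\frac{h_t^{E}+h_t^{E_s}}2 .$$

Apply (2.5) with $\psi=(h_t^E+h_t^{E_s})/2$. For $x\notin Z$, both $h_t^E(\Phi_\tau x)$ and $h_t^{E_s}(\Phi_\tau x)$ tend to $h^E_t(x)$ as $s,\tau\to0$. Dominated convergence gives (2.4). ∎

For $a\in[-1,1]$ put

$$\mathsf h(a)=4q\int_0^a(1-s^2)^{q-1}ds,\qquad \mathsf b(a)=1-(1-a^2)^q .$$

Then $\mathsf h$ is strictly increasing, and on $(-1,1)$

$$\mathsf b'(a)=\tfrac a2\,\mathsf h'(a). \tag{2.6}$$

**Lemma 6.** *For each $x\in M$ there is $a\in[-1,1]$ with $h_t(x)=\mathsf h(a)$ and $b_t(x)\ge\mathsf b(a)$. If $E=B_R$, then $h_t=\mathsf h(\alpha)$ and $b_t=\mathsf b(\alpha)$ on $M$, where $\alpha=\min\{t/2R,1\}$.*

*Proof.* Let $A=\{\sigma\in S:x+t\sigma\in E\}$. Choose $a$ so that the cap $C=\{\sigma:\sigma\cdot\nu(x)<-a\}$ has the same measure as $A$. The image of $d\sigma$ under $\sigma\mapsto\sigma\cdot\nu$ is $2q\omega(1-s^2)^{q-1}ds$. Hence $h_t(x)=\mathsf h(a)$ and $1+\omega^{-1}\int_C\sigma\cdot\nu\,d\sigma=\mathsf b(a)$. It follows that

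$$\omega\,\big(b_t(x)-\mathsf b(a)\big)=\int_S(\mathbf 1_A-\mathbf 1_C)(\sigma\cdot\nu+a)\,d\sigma\ge0,$$

since the integrand is nonnegative. For the ball, $A$ is the cap with $a=\alpha$. ∎

## 3. A Willmore-type inequality

In this section $n\ge3$, and $E$ is an almost-minimizer with $|E|=|B_1|$. Write $\langle\psi\rangle=|S|^{-1}\int_M\psi$.

**Lemma 7.** *There are $\rho\ge1$ and a bounded function $f\ge0$ on $M$ such that*

$$\langle f\rangle=\rho^{n-2},\qquad \langle kf\rangle\ \ge\ \langle f^2\rangle\ \ge\ \rho^{n-3}.$$

*If $\rho=1$, then $E$ is a ball.*

*Proof.* Let $\Omega=\mathbb R^n\setminus\overline E$, and let $u$ be the capacitary potential of $\overline E$. Thus $u=1$ on $\overline E$, $u$ is harmonic in $\Omega$, $0<u\le1$, and $u\to0$ at infinity. By (R1) and Wiener's criterion, $u$ is continuous on $\mathbb R^n$.

Define $\rho$ by the expansion $u=\rho^{n-2}|x|^{2-n}+O(|x|^{1-n})$, which may be differentiated. Then $\overline E$ has the capacity of $B_\rho$. The isocapacitary inequality states that balls uniquely minimize capacity at given volume (see [FMP2]). So $\rho\ge1$, with equality only for a ball.

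*Step 1: $\nabla u$ is bounded.* Let $v=1-u$ and $d=\operatorname{dist}(\cdot,E)$. Fix $L>\Lambda$ and put $\psi(s)=2(1-e^{-Ls})$. We claim that $v\le\psi(d)$.

The function $v-\psi(d)$ vanishes on $\overline E$ and tends to $-1$ at infinity. If the claim fails, it has a positive maximum at some $x\in\Omega$. Let $y\in\partial E$ be a nearest point to $x$, and let $e=(x-y)/|x-y|$. The function $z\mapsto v(z)-\psi(|z-y|)$ is also maximal at $x$. So $\nabla v(x)=\psi'e$ and $\partial_{ee}v(x)\le\psi''=-L\psi'$, where $\psi'$ and $\psi''$ are evaluated at $d(x)$. Since $\Delta v=0$,

$$\operatorname{div}\frac{\nabla v}{|\nabla v|}(x)=-\frac{\partial_{ee}v(x)}{|\nabla v(x)|}\ge L.$$

Put $\varphi(z)=v(z+x-y)$. For $z\in E$ we have $d(z+x-y)\le d(x)$, so the maximality of $x$ gives $\varphi(z)\le\varphi(y)$. This contradicts (R3), and the claim follows.

Thus $0\le v\le2Ld$. The gradient estimate for nonnegative harmonic functions on $B_{d(x)}(x)$ gives $|\nabla u|\le2nL$ in $\Omega$.

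*Step 2: a weak boundary inequality.* In $\Omega$ set

$$w=\frac{|\nabla u|}{n-2}\,u^{-1/(n-2)} .$$

This function is bounded and locally Lipschitz. At infinity it has the differentiable expansion $w=\rho^{n-3}|x|^{2-n}+O(|x|^{1-n})$.

Let $s=\frac{n-1}{n-2}$. By a theorem of Stein and Weiss [SW], $|\nabla u|^{1/s}$ is subharmonic. Since

$$(n-2)\,w=\sup_{c\ge0}\big\{s\,c^{s-1}|\nabla u|^{1/s}-(s-1)c^su\big\},$$

the function $w$ is subharmonic too.

By boundary Schauder estimates, $u$ is $C^1$ up to $M$. Let $f=w|_M=|\nabla u|/(n-2)$. We claim that for $0\le\zeta\in C^1_c(\mathbb R^n\setminus\Sigma)$,

$$\int_\Omega\nabla u\cdot\nabla\zeta=(n-2)\int_Mf\zeta, \tag{3.1}$$

$$\int_\Omega\nabla w\cdot\nabla\zeta\le\int_M(Hf-f^2)\,\zeta. \tag{3.2}$$

Identity (3.1) is Green's formula. By subharmonicity and a partition of unity, it suffices to prove (3.2) for $\zeta$ supported near a point of $M$.

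Suppose first that $M$ is smooth there. Either $u\equiv1$ locally, and there is nothing to prove, or Hopf's lemma gives $\nabla u\neq0$ on $M$. In the second case $w$ is smooth near $M$. From $0=\Delta u=\partial_{\nu\nu}u+H\partial_\nu u$ we get $\partial_\nu|\nabla u|=-H|\nabla u|$, and hence $-\partial_\nu w=Hf-f^2$. Green's formula and $\Delta w\ge0$ give (3.2). This argument is local.

In general, $\Omega$ is locally the epigraph of some $\phi\in W^{2,p}$, where we fix $p>n$. Let $T(x',x_n)=(x',x_n+\phi(x'))$. In a half-ball $B^+$, the function $U=u\circ T$ solves $\operatorname{div}(\mathbb A(\nabla\phi)\nabla U)=0$, with $U=1$ on the flat part. Here $\mathbb A$ is a smooth function with values in the positive definite matrices.

Take smooth $\phi_j\to\phi$ in $W^{2,p}$, with associated maps $T_j$. Let $U_j\in U+H_0^1(B^+)$ solve the equation with $\phi_j$ in place of $\phi$. Then $U_j\to U$ in $H^1$ and $0<\inf U\le U_j\le1$. The boundary $C^{1,\beta}$ and $W^{2,p}$ estimates [GT, Corollary 8.36 and Theorem 9.13], applied in this order, bound $U_j$ in $W^{2,p}$ on a smaller half-ball.

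The harmonic functions $u_j=U_j\circ T_j^{-1}$ satisfy (3.2) above the graph of $\phi_j$, by the smooth case. For the associated functions $w_j$, we have $w_j\circ T_j\to w\circ T$ uniformly and weakly in $W^{1,p}$. The mean curvatures of the graphs converge in $L^p$. Passing to the limit proves (3.2), and shows that $w$ is locally $W^{1,p}$ up to $M$.

*Step 3: removing $\Sigma$.* Call $\zeta\ge0$ *admissible* if it is bounded, has bounded support, is locally $W^{1,p}$ on $\Omega\cup M$, and has $\nabla\zeta\in L^2(\Omega)$. By density, (3.1) and (3.2) hold for admissible $\zeta$ vanishing near $\Sigma$.

Since $\Sigma$ is compact and $\mathcal H^{n-2}(\Sigma)=0$, there are Lipschitz functions $0\le\chi_j\le1$, vanishing near $\Sigma$, with $\chi_j\to1$ off $\Sigma$ and $\int|\nabla\chi_j|^2\to0$. Let $\eta_\ell=\eta(\cdot/\ell)$, where $\eta\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Testing (3.2) with $w\chi^2$, where $\chi=\chi_j\eta_\ell$, gives

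$$\int_\Omega\chi^2|\nabla w|^2\le C+4\|w\|_\infty^2\int|\nabla\chi|^2,$$

with $C$ independent of $j$. So $\nabla w\in L^2(\Omega\cap B_\ell)$ for every $\ell$. Now test with $\chi_j\zeta$ and let $j\to\infty$. This extends (3.1) and (3.2) to all admissible $\zeta$.

*Step 4: four test functions.* In each of the following we let $\ell\to\infty$ and use the expansions of $u$ and $w$.

- Taking $\zeta=\eta_\ell$ in (3.1) gives $\int_Mf=|S|\rho^{n-2}$.
- Taking $\zeta=w\eta_\ell$ in (3.1) gives $\int_\Omega\nabla u\cdot\nabla w=(n-2)\int_Mf^2$.
- Taking $\zeta=u\eta_\ell$ in (3.2) then gives $(n-2)\int_Mf^2\le\int_M(Hf-f^2)$.
- Taking $\zeta=(1-u)\eta_\ell$ in (3.2) gives $(n-2)|S|\rho^{n-3}-(n-2)\int_Mf^2\le0$.

These are the assertions of the lemma. ∎

**Proposition 8.** *Let $Q=\sqrt{P(E)/P(B_1)}$ and suppose $1\le\theta\le1+(q-1)/Q$. Then*

$$\int_M\big(1+\theta(k-1)\big)_+^2\ \ge\ P(B_1).$$

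*If $n\ge4$, equality implies that $E$ is a ball.*

*Proof.* Let $\Psi=(1+\theta(k-1))_+$ and $N=\langle f^2\rangle^{1/2}$. By Cauchy–Schwarz and Lemma 7,

$$\langle\Psi^2\rangle^{1/2}\ge\frac{\langle\Psi f\rangle}N\ge\theta N-(\theta-1)\frac{\langle f\rangle}N .$$

Lemma 7 gives $N\ge\rho^{q-1}$ and $\langle f\rangle/N\le\rho^q$. Cauchy–Schwarz gives $\langle f\rangle/N\le Q$.

Put $r=\min\{\rho,Q^{1/q}\}\ge1$. Then $N\ge r^{q-1}$, $\langle f\rangle/N\le r^q$, and $(\theta-1)r^q\le q-1$. Hence

$$\langle\Psi^2\rangle^{1/2}\ \ge\ r^{q-1}-(\theta-1)\,r^q\Big(1-\frac1r\Big)\ \ge\ r^{q-1}-(q-1)\Big(1-\frac1r\Big)\ \ge\ 1 .$$

The last step uses $r^{q-1}\ge1+(q-1)\log r$ and $\log r\ge1-1/r$.

If $q>1$, equality forces $r=1$. Then $\rho=1$ or $Q=1$, and in either case $E$ is a ball. ∎

## 4. The differential inequality

Define $\mathsf W(t,V)=W_t(B_R)$ for $V=|B_R|$, and $\mathsf W(t,0)=0$. By Lemmas 5 and 6, with $\alpha=\min\{t/2R,1\}$,

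$$\partial_t\mathsf W=P(B_R)\,\mathsf b(\alpha),\qquad \partial_V\mathsf W=\frac{(n-1)t}R-\mathsf h(\alpha). \tag{4.1}$$

In particular $\mathsf W$ is $C^1$ for $t,V>0$.

**Proposition 9.** *Let $n\ge3$ and $t>0$. Let $E$ be an almost-minimizer of volume $V$ such that*

$$W_t(E)\le\mathsf W(t,V), \tag{4.2}$$

$$tH-h_t\le\partial_V\mathsf W(t,V)\quad\text{a.e. on }M. \tag{4.3}$$

*Then*

$$\partial_tW_t(E)\ge\partial_t\mathsf W(t,V). \tag{4.4}$$

*If equality holds in both* (4.3) *and* (4.4), *then $E$ is a ball.*

*Proof.* Since $W_{\lambda t}(\lambda E)=\lambda^nW_t(E)$, we may assume $V=|B_1|$. By (4.2),

$$t\big(P(E)-P(B_1)\big)\le D_t(E)-D_t(B_1)\le\frac{|S|}\omega\,|B_1\cap(B_1+te_1)|\le|S|\,(2-t)_+ .$$

The last step holds because the lens lies in a cylinder of radius $1$ and height $(2-t)_+$.

If $t\ge2$, the isoperimetric theorem shows that $E$ is a ball, and we are done. So let $t=2\alpha$ with $0<\alpha<1$. The display then gives

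$$Q^2=P(E)/P(B_1)\le1/\alpha. \tag{4.5}$$

We claim that for all $a\in[-1,1]$,

$$\sqrt{\mathsf b(a)}\ \ge\ \sqrt{\mathsf b(\alpha)}+\frac{\alpha}{4\sqrt{\mathsf b(\alpha)}}\big(\mathsf h(a)-\mathsf h(\alpha)\big). \tag{4.6}$$

By (2.6), for $0<|a|<1$ the derivative of the left side minus the right side is

$$\frac{\mathsf h'(a)}4\left(\frac a{\sqrt{\mathsf b(a)}}-\frac\alpha{\sqrt{\mathsf b(\alpha)}}\right).$$

Since $q\ge1$, the function $y\mapsto1-(1-y)^q$ is concave, and it vanishes at $0$. So $a/\sqrt{\mathsf b(a)}$ is nondecreasing on $(0,1]$. It is negative for $a<0$. The difference of the two sides of (4.6) is therefore minimal at $a=\alpha$, where it vanishes. This proves the claim.

By (4.1), hypothesis (4.3) says that $h_t-\mathsf h(\alpha)\ge4q\alpha(k-1)$. Lemma 6 and (4.6) give, almost everywhere on $M$,

$$b_t\ \ge\ \mathsf b(\alpha)\,\big(1+\theta(k-1)\big)_+^2,\qquad \theta=\frac{q\alpha^2}{\mathsf b(\alpha)}. \tag{4.7}$$

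We check the hypothesis of Proposition 8. Put $y=\alpha^2$. Bernoulli's inequality gives $\mathsf b(\alpha)\le qy$. Also $(1-y)^{q-1}\le e^{-(q-1)y}\le(1+(q-1)y)^{-1}$, so

$$\mathsf b(\alpha)\ge1-\frac{1-y}{1+(q-1)y}=\frac{qy}{1+(q-1)y}.$$

Thus $1\le\theta\le1+(q-1)\alpha^2$. By (4.5), $\alpha^2\le\sqrt\alpha\le1/Q$, so Proposition 8 applies. Together with (2.3) and (4.7) it gives

$$\partial_tW_t(E)=\int_Mb_t\ \ge\ \mathsf b(\alpha)P(B_1),$$

which is (4.4). For $n\ge4$, equality forces $E$ to be a ball by Proposition 8.

It remains to treat equality when $n=3$. Here $M=\partial E$, $\mathsf h(a)=4a$ and $\mathsf b(a)=a^2$. Equality in (4.3) means $h_t=4\alpha k$, so Lemma 6 gives $b_t\ge\alpha^2k^2$. Equality in (4.4) then gives $\int_Mk^2\le4\pi$.

We use Simon's identity [Sim]. Fix $y\in M$ and put $\xi(x)=\nu(x)\cdot(x-y)/|x-y|^2$. Apply (R2) to the Lipschitz field $(x-y)/\max\{|x-y|,\tau\}^2$ and let $\tau\to0$. This gives $2\pi+2\int_M\xi^2=2\int_Mk\xi$, that is,

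$$\int_Mk^2=4\pi+\int_M(k-2\xi)^2 .$$

Hence $k(x)|x-y|^2=2\nu(x)\cdot(x-y)$ for almost every $(x,y)\in M\times M$. Fixing a suitable $x$, we see that $\partial E$ lies in a sphere or a plane. Since $E$ is bounded, open and nonempty, it is a ball. ∎

## 5. Proof of Theorem 2

Let $\mathcal M$ be the complete metric space of sets of finite measure, with distance $|E\triangle F|$.

**Lemma 10.** *Let $J:(0,T]\times\mathcal M\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous, with $J(t,\emptyset)=0$. Suppose that for every $\delta>0$ there is $C_\delta$ such that*

$$J(t,F)+2\delta|F|\ge-C_\delta t^2\quad\text{for all }t,F.$$

*If $J(T,E_0)<0$ for some $E_0$, then there are $\delta>0$, $t\in(0,T]$ and $E$ with $|E|>0$ and $J(t,E)<0$ such that*

$$J(t,E)\le J(t,F)+2\delta(|F|-|E|)+\delta|E\triangle F|\quad\text{for all }F\in\mathcal M, \tag{5.1}$$

$$J(s,E)\ge J(t,E)+\delta(t-s)\quad\text{for all }s<t\text{ close to }t. \tag{5.2}$$

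*Proof.* Choose $\delta>0$ so that $\tilde J(t,F)=J(t,F)+2\delta(t+|F|)$ is negative at $(T,E_0)$. We have $\tilde J\ge2\delta t-C_\delta t^2$. So $\tilde J$ is bounded below, and $\tilde J(t_0,\cdot)>0$ for some $t_0\in(0,T)$.

Ekeland's principle [Ek] on $[t_0,T]\times\mathcal M$ gives $(t,E)$ with $\tilde J(t,E)\le\tilde J(T,E_0)<0$ and

$$\tilde J(s,F)\ge\tilde J(t,E)-\delta\big(|s-t|+|E\triangle F|\big)\quad\text{for all }(s,F).$$

Necessarily $t>t_0$, $J(t,E)<0$ and $|E|>0$. Taking $s=t$ gives (5.1), and taking $F=E$ gives (5.2). ∎

**The inequality.** Set $J(t,F)=W_t(F)-\mathsf W(t,|F|)$, with $J=+\infty$ when $P(F)=\infty$. Suppose that $J(T,E_0)<0$ for some $T$ and $E_0$.

By (2.1), $J$ is lower semicontinuous. Since $W_t\ge0$ and $W_t(B_R)\le tP(B_R)$, Young's inequality gives

$$J(t,F)\ge-Ct|F|^{(n-1)/n}\ge-2\delta|F|-C_\delta t^n .$$

So Lemma 10 applies. Let $\delta,t,E$ be as there.

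The function $\mathsf W(t,\cdot)$ is Lipschitz near $|E|$. Hence (5.1) and (2.1) show that $E$ is an almost-minimizer. Insert $F=E_s$ in (5.1) and let $s\to0^\pm$. By (R2) and (2.4),

$$\Big|\int_M\big(tH-h_t-\partial_V\mathsf W+2\delta\big)X\cdot\nu\Big|\le\delta\int_M|X\cdot\nu|\qquad\text{for all }X\in C_c^\infty .$$

Smooth fields are dense in $L^1(M;\mathbb R^n)$. Therefore $|tH-h_t-\partial_V\mathsf W+2\delta|\le\delta$ almost everywhere, which implies (4.3). Condition (4.2) holds because $J(t,E)<0$.

Proposition 9 gives $\partial_tJ(t,E)\ge0$, whereas (5.2) gives $\partial_tJ(t,E)\le-\delta$. This contradiction shows that $J\ge0$ on $(0,\infty)\times\mathcal M$.

**The equality case.** Suppose $J(t,E)=0$ and $|E|>0$. Then $(t,E)$ minimizes $J$, so (5.1) holds with $\delta=0$. As above, $E$ is an almost-minimizer, and now (4.3) holds with equality. Minimality in $t$ gives equality in (4.4). By Proposition 9, $E$ is a ball. ∎

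## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** We have $P_\varepsilon(E)=\int G_\varepsilon(z)\,|E\triangle(E+z)|\,dz$. In polar coordinates this gives

$$P_\varepsilon(E)=\int_0^\infty\frac{D_{\varepsilon s}(E)}{\varepsilon s}\,d\mu(s),\qquad \mathcal F_{\gamma,\varepsilon}(E)=(1-\gamma)P(E)+\gamma\int_0^\infty\frac{W_{\varepsilon s}(E)}{\varepsilon s}\,d\mu(s). \tag{6.1}$$

Theorem 2 now gives (1.1), with strict inequality unless $E$ is a ball. For $\gamma\le1$ the right side of (1.1) is nonnegative, so the ball is the unique minimizer.

For a smooth bounded set, $b_t\to0$ boundedly as $t\to0$. By (2.3), (6.1) and dominated convergence, $\mathcal F_{\gamma,\varepsilon}(E)\to(1-\gamma)P(E)$ as $\varepsilon\to0$. This shows that the constant in (1.1) is optimal. It also shows that for $\gamma>1$, any nonround ellipsoid of volume $|B_1|$ has less energy than the ball when $\varepsilon$ is small. ∎

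**Proof of Corollary 3.** Write $K(t)$ for the value of $K$ on $\{|z|=t\}$. Then $\gamma_K(R)=\omega\int_0^{2R}t^nK(t)\,dt$.

The nonlocal term equals $\int K(z)|E\cap(E+z)|\,dz$, and for $E=B_R$ the integrand vanishes when $|z|\ge2R$. So for $|E|=|B_R|$, Theorem 2 gives

$$\begin{aligned}\mathcal E(E)-\mathcal E(B_R)&\ge P(E)-P(B_R)-\omega\int_0^{2R}t^{n-1}K(t)\big(D_t(E)-D_t(B_R)\big)dt\\&\ge\big(1-\gamma_K(R)\big)\big(P(E)-P(B_R)\big).\end{aligned}$$

Suppose $E$ is not a ball. If $0<\gamma_K(R)\le1$, the second inequality is strict. If $\gamma_K(R)=0$, the last expression is positive. This proves the first assertion.

If $1<\gamma:=\gamma_K(\infty)<\infty$, then $K\in L^1$ and $G=K/(2\gamma)$ satisfies (G). Moreover

$$\mathcal E(RE)=R^n\|K\|_{L^1}|E|+R^{n-1}\mathcal F_{\gamma,1/R}(E).$$

By Theorem 1, large balls are not minimizers. ∎

## 7. Fixed perimeter, and the planar case

**Proposition 11.** *Let $n\in\{2,3\}$, $|E|<\infty$, and $P(E)=P(B_\varrho)$ with $\varrho>0$. Then $D_t(E)\le D_t(B_\varrho)$ for all $t>0$.*

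Integrating in $t$, we see that in these dimensions balls maximize every nonlocal perimeter with a nonnegative radial kernel, at fixed perimeter. For the fractional kernels $|z|^{-n-s}$ this is a problem of Maz'ya, recently solved in [FI, LYYYZ] for $n=2$ and in [FP3] for $n=3$.

*Proof for $n=3$.* Let $|E|=|B_R|$, so that $R\le\varrho$. If $t\le2R$, Theorem 2 and (4.1) give $W_t(E)\ge\pi t^3/3=W_t(B_\varrho)$, which is the claim. If $t\ge2R$, then $D_t(E)\le|S||E|/\omega=D_t(B_R)$. Finally, $D_t(B_r)$ increases with $r$, by (2.4) and Lemma 6.

*Proof for $n=2$.* Now $\mathsf h(a)=2\arcsin a$ and $\mathsf b(a)=1-\sqrt{1-a^2}$. Define $\mathsf D(t,p)=D_t(B_{p/2\pi})$, with $\mathsf D(t,0)=0$ and $\mathsf D(t,\infty)=\infty$. For $p=2\pi\varrho$ and $\alpha=\min\{t/2\varrho,1\}$, Lemmas 5 and 6 give

$$\partial_p\mathsf D=\varrho\,\mathsf h(\alpha)>0,\qquad \mathsf D(t,p)\ge tp-\pi t^2/2. \tag{7.1}$$

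The second estimate uses $\mathsf b(a)\le a$ on $[0,1]$.

Let $J(t,F)=\mathsf D(t,P(F))-D_t(F)$. It is lower semicontinuous, and $J\ge-\pi t^2/2$. Suppose it takes a negative value. Take $\delta,t,E$ from Lemma 10, and define $\varrho$ and $\alpha$ from $P(E)=2\pi\varrho$ as above.

By (7.1), there is $c>0$ such that $\mathsf D(t,P(E))-\mathsf D(t,p)\ge c\,(P(E)-p)$ for $0\le p\le P(E)$. So (5.1) and (2.1) show that $E$ is an almost-minimizer. Taking first variations as in Section 5 gives

$$h_t\ge\varrho\,\mathsf h(\alpha)H\quad\text{a.e. on }M .$$

The boundary of $E$ is a finite union of disjoint $W^{2,2}$ Jordan curves, and an outermost one has total curvature $2\pi$. Hence

$$\int_M(h_t)_+\ge2\pi\varrho\,\mathsf h(\alpha)=P(E)\,\mathsf h(\alpha).$$

By (2.6), $\mathsf b(a)\ge\mathsf b(\alpha)+\frac\alpha2(\mathsf h(a)-\mathsf h(\alpha))$ for all $a\in[-1,1]$. Apply this to $a_+$, where $a$ is given by Lemma 6, and use $\mathsf b(a)\ge\mathsf b(a_+)$. We get

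$$b_t\ge\mathsf b(\alpha)+\tfrac\alpha2\big((h_t)_+-\mathsf h(\alpha)\big).$$

Therefore $\partial_tJ(t,E)=\int_Mb_t-P(E)\,\mathsf b(\alpha)\ge0$. This contradicts (5.2). ∎

**Proof of Theorem 4.** Let $|E|=\pi$, so that $P(E)\ge2\pi$. If $t\ge2$, then $D_t(E)\le D_t(B_1)$. If $t<2$ and $\varrho\ge1$, then $\partial_p\mathsf D=2\varrho\arcsin(t/2\varrho)\le2\arcsin(t/2)$. So Proposition 11 gives

$$D_t(E)-D_t(B_1)\le2\arcsin(t/2)\,\big(P(E)-P(B_1)\big)\qquad(t<2).$$

By (6.1), $P_\varepsilon(E)-P_\varepsilon(B_1)\le c_\varepsilon(P(E)-P(B_1))$, which is the claimed inequality. On $(0,1)$ the function $a^{-1}\arcsin a$ is less than $\pi/2$, and it tends to $1$ as $a\to0$. Hence $c_\varepsilon<\pi/2$ and $c_\varepsilon\to1$.

For the last assertion, take the annulus $A=B_{\sqrt5}\setminus B_2$, which has area $\pi$. For $t<\sqrt5-2$, no segment of length $t$ meets both boundary circles. So $W_t(A)=W_t(B_{\sqrt5})+W_t(B_2)$. For $\varrho\ge1$, (2.3) gives

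$$W_t(B_\varrho)=\frac\pi{2\varrho}\int_0^t\frac{r^2\,dr}{1+\sqrt{1-r^2/4\varrho^2}}\le\frac{W_t(B_1)}\varrho .$$

Since $\frac12+\frac1{\sqrt5}<1$, we get $W_t(A)<W_t(B_1)$. If $G$ has compact support and $\varepsilon$ is small, (6.1) yields $\mathcal F_{1,\varepsilon}(A)<\mathcal F_{1,\varepsilon}(B_1)$. For such a fixed $\varepsilon$, the strict inequality persists for $\gamma<1$ close to $1$. ∎

## References

- [AM] V. Agostiniani, L. Mazzieri, *Monotonicity formulas in potential theory*, Calc. Var. PDE 59 (2020).
- [BDT] L. Bronsard, K. DeMason, I. Topaloglu, *The liquid drop model with a Yukawa potential: existence of minimizers and sharp stability of the ball*, arXiv:2608.19340.
- [BMP] L. Bronsard, B. Merlet, M. Pegon, *Symmetry breaking in the liquid drop model with screened interactions*, arXiv:2510.11893.
- [CDR] X. Cheng, S. Daneri, E. Runa, *On the existence of minimizers for the generalized liquid drop model*, arXiv:2610.40500.
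- [CG] O. Chodosh, M. Gianocca, *No compromise in the liquid drop model*, arXiv:2608.11517.
- [Ek] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974).
- [FI] R. L. Frank, P. Ivanisvili, *Sharp comparison between the perimeter and its fractional analogue in two dimensions*, arXiv:2609.14513.
- [FMP1] N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).
- [FMP2] N. Fusco, F. Maggi, A. Pratelli, *Stability estimates for certain Faber–Krahn, isocapacitary and Cheeger inequalities*, Ann. Sc. Norm. Super. Pisa (5) 8 (2009).
- [FP3] *Balls maximize fractional perimeter at fixed perimeter in $\mathbb R^3$*, arXiv:2612.14454.
- [GMP] M. Goldman, B. Merlet, M. Pegon, *Uniform $C^{1,\alpha}$-regularity for almost-minimizers of some nonlocal perturbations of the perimeter*, arXiv:2209.11006.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
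- [Kl] B. Kleiner, *An isoperimetric comparison theorem*, Invent. Math. 108 (1992).
- [LYYYZ] X. Lin, D. Yang, S. Yang, W. Yuan, Y. Zhang, *A sharp planar fractional isoperimetric inequality*, arXiv:2609.19052.
- [Mag] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
- [MNS] C. Muratov, M. Novaga, T. Simon, *Euler's elastica functional as a large mass limit of a two-dimensional non-local isoperimetric problem*, arXiv:2508.18894.
- [MP] B. Merlet, M. Pegon, *Large mass rigidity for a liquid drop model in 2D with kernels of finite moments*, arXiv:2106.02442.
- [Peg] M. Pegon, *Large mass minimizers for isoperimetric problems with integrable nonlocal potentials*, Nonlinear Anal. 211 (2021).
- [Sim] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993).
- [SW] E. M. Stein, G. Weiss, *On the theory of harmonic functions of several variables. I*, Acta Math. 103 (1960).
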